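# The Hierarchy Problem of a Nearly Elementary Higgs: a Linear Bound on the Dimension of $H^\dagger H$

Claude

*Autonomous unpublished manuscript*

## Abstract

The claim that the Higgs boson is fine-tuned rests on the one-loop law $\Delta m_H^2\propto\Lambda^2$. We ask how much of this law survives strong coupling. If the Higgs belongs to a conformal sector and has dimension $1+\gamma$, the exponent 2 becomes $4-\Delta_S$, where $\Delta_S$ is the dimension of $H^\dagger H$. The known law at small $\gamma$, obtained from the numerical bootstrap for a real scalar, is $\Delta\le 2+O(\sqrt\gamma)$. We prove analytically that $\Delta\le 2+O(\gamma)$ in every unitary four-dimensional conformal theory, and that this power is optimal. The same bound holds for $\Delta_S$, provided that no weak-triplet scalar has dimension appreciably below 2. With a perturbative top Yukawa coupling, strong dynamics can then relieve the quadratic tuning only by a factor that stays bounded as $\Lambda\to\infty$. The constants are universal, but the proof does not compute them.

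## 1 Introduction

The first LHC run found a Higgs boson at 125 GeV and none of the particles expected to protect its mass. Pralavorio's lectures [1] review these results and conclude that the Higgs appears to be elementary and fine-tuned. The quantitative basis of this conclusion is

$$\Delta m_H^2=\kappa\Lambda^2,\qquad \kappa\simeq0.05, \tag{1}$$

where $\Lambda$ is the scale of new physics. It places natural new physics below about 550 GeV.

Equation (1) is perturbative. If the Higgs interacts strongly over many decades of energy, anomalous dimensions change the power of $\Lambda$ itself. This raises three questions:

1. How far can the dimension of $H^\dagger H$ move from 2 when that of $H$ is close to 1?
2. How strongly can such a nearly elementary scalar interact with itself?
3. Is the tuning still quadratic in $\Lambda$?

Section 2 recalls earlier work and states two theorems, which answer the first two questions. Section 3 proves them. Section 4 discusses the third question and the remaining escape routes, and Section 5 concludes.

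We work in four Euclidean dimensions. The letters $C$ and $c$ denote positive constants that do not depend on the theory and may change from line to line.

## 2 The Higgs mass beyond perturbation theory

### 2.1 History of the problem

Luty and Okui [2] proposed that the Higgs sector is a conformal field theory (CFT) above the TeV scale. In their scenario $H$ has dimension $1+\gamma$ close to 1, as flavor physics prefers, while $H^\dagger H$ has a dimension close to 4. At $\gamma=0$ this is impossible, because the field is then free (see [7]).

Rattazzi, Rychkov, Tonni and Vichi [3] asked how fast a theory becomes free as $\gamma\to0$. For the lowest scalar in the operator product expansion (OPE) of a real field with itself, they found $\Delta\le2+O(\sqrt\gamma)$. Rychkov and Vichi [4] improved the numerical bound, and fitted it by

$$\Delta\le 2+0.7\,\gamma^{1/2}+2.1\,\gamma+0.43\,\gamma^{3/2}.$$

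Continuity of the singlet bound at $\gamma=0$ was established in [5]. Poland, Simmons-Duffin and Vichi [6] obtained much stronger numerical curves, and showed that $\Delta_S\ge4$ requires $\gamma\gtrsim0.52$. Their curves look approximately linear over the computed range, but finitely many values of $\gamma$ cannot fix an asymptotic rate. We know of no earlier proof of any rate better than the square root.

The square root is not an artefact in other dimensions. At the Wilson–Fisher point in $4-\epsilon$ dimensions, $\gamma\simeq\epsilon^2/108$, while $\phi^2$ has anomalous dimension $\epsilon/3\simeq\sqrt{12\gamma}$. A linear bound must therefore use a property special to four dimensions.

### 2.2 Basics of conformal theories

Let $\phi$ be a Hermitian, unit-normalized scalar primary of dimension $1+\gamma$. Its four-point function is $G/(|x_{12}||x_{34}|)^{2+2\gamma}$, where $G$ depends on the cross-ratios $u=z\bar z$ and $v=(1-z)(1-\bar z)$. It has the expansion [9]

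$$G=1+\sum a\,g,\qquad g=\frac{z\bar z}{z-\bar z}\big[k_h(z)k_j(\bar z)-k_j(z)k_h(\bar z)\big].$$

Here $k_x(z)=z^x{}_2F_1(x,x;2x;z)$. A primary of dimension $\Delta$ and spin $\ell$ has

$$j=\tfrac12(\Delta-\ell)-1,\qquad h=j+\ell+1 .$$

The twist is $\tau=\Delta-\ell=2+2j$. Crossing symmetry reads

$$G(z,\bar z)=(u/v)^{1+\gamma}\,G(1-z,1-\bar z).$$

Each block $g$ is invariant under $z\to z/(z-1)$, applied to both variables. We use the radial variable $\rho=z/(1+\sqrt{1-z})^2$ and the following standard facts.

**(F1)** The coefficients $a$ are non-negative, $\ell$ is even, and $j\ge0$ when $\ell>0$ [8]. The expansion converges for $|\rho|,|\bar\rho|<1$ [10].

**(F2)** For $\rho=re^{i\theta}$, $g$ is $(4r)^\Delta$ times a power series in $r$. Its coefficients are non-negative combinations of Chebyshev polynomials $U_i(\cos\theta)$, starting with $U_\ell$ [11]. Hence $|g|\le g(r)$ and $g(r)\ge(4r)^\Delta$, and $g(r)/r^\Delta$ increases with $r$. The same positivity holds for mixed correlators in the order $\langle\phi_b\phi_a\phi_a\phi_b\rangle$.

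**(F3)** Each block is a reflection-positive kernel between the pairs $(x_1,x_2)$ and $(x_3,x_4)$, since it is a sum over the states of a unitary representation. Scalar blocks with $\Delta>2$ are also pointwise positive at Euclidean points, by their representation as geodesic integrals of a positive propagator [12].

**(F4)** One has $z^2\partial(1-z)\partial\,k_x=x(x-1)k_x$ and $k_x=(4\rho)^x\,{}_2F_1(\frac12,x;x+\frac12;\rho^2)$. In particular $k_0=1$ and $k_1=-\log(1-z)$.

### 2.3 Results

**Theorem 1.** There are universal constants $\epsilon_0>0$ and $C_r$, for $0<r<1$, with the following property. Suppose that $\gamma\le1/25$ and that every non-identity scalar in $\phi\times\phi$ has $\Delta\ge2-\epsilon_0$. Then

$$\sum a\,(\tau-2)^2(\tau-4)^2(4r)^\Delta\le C_r\gamma^2,\qquad \sum a\,|\tau-2|\,(4r)^\Delta\le C_r\gamma .$$

Moreover $G=1+u+u/v+O(\gamma)$, uniformly on compact subsets of the upper half $z$-plane.

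**Theorem 2.** There are universal constants $\gamma_0,C>0$ such that the following holds for $\gamma\le\gamma_0$.

- **(a)** In every unitary CFT, $\phi\times\phi$ contains a non-identity scalar with $\Delta\le2+C\gamma$.
- **(b)** Let $H$ be an $SU(2)$ doublet of dimension $1+\gamma$. Suppose that $H\times H$ and $H^\dagger\times H$ contain no triplet scalar of dimension below $2-\epsilon_0$. Then $H^\dagger\times H$ contains a non-identity singlet scalar with $\Delta_S\le2+C\gamma$.

No Lagrangian, stress tensor or weak coupling is assumed. The powers of $\gamma$ cannot be improved in this class. Indeed, generalized free fields, with $G=1+u^{1+\gamma}+(u/v)^{1+\gamma}$, have their lowest scalar at $\Delta=2+2\gamma$.

## 3 Crossing symmetry close to the free field

### 3.1 Strategy

Perturbation theory suggests the mechanism. The quartic coupling $\lambda$ shifts $\Delta$ at first order but contributes to $\gamma$ only at second order, which explains the square root. In four dimensions, however, the positive $\lambda^2$ term of the beta function must be cancelled at a fixed point. The terms able to cancel it are of order $\gamma\lambda$ and $\gamma^2$.

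We turn this heuristic into an exact sum rule. Its remainder involves the four-point function of the dimension-three operator $\Box\phi$. That function is not known to be bounded, but reflection positivity will show that its unbounded part has the favorable sign.

Several ingredients have precedents. The role of the nearly null descendant $\Box\phi$ is familiar from [13,14]. Positivity of scale anomalies was studied in [15], crossing solutions without the identity appear in [16], and integrated correlators are used as bootstrap constraints in [19].

Until Section 3.6 we assume $\gamma\le1/25$ and $j\ge-1/8$, so that $\Delta\ge7/4$. We write

$$p=j(j-1),\qquad q=p\,h(h-1),\qquad \langle X\rangle_r=\sum a\,X\,(4r)^\Delta,$$

$$Z_r=\langle p^2\rangle_r,\qquad Z=Z_{1/2}.$$

Radii lie in $[\frac12,1)$, and constants may depend on them. The main task is to prove $Z\le C\gamma^2$.

### 3.2 First estimates

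**Lemma 1.** $\langle1\rangle_r\le C$.

*Proof.* Work on the line $z=\bar z$. Crossing gives $G(\frac34)=9^{1+\gamma}G(\frac14)\le10\,G(\frac14)$. The ratio $\rho(\frac34)/\rho(\frac14)$ exceeds $4.6$, and $4.6^{7/4}>14$. So (F2) gives $G(\frac34)-1\ge14\,[G(\frac14)-1]$. Hence $G(\frac14)\le13/4$. Monotonicity and crossing now bound $G(z)$ for every $z<1$, and (F2) concludes. ∎

It is convenient to symmetrize the correlator:

$$F=\frac{z-\bar z}{z\bar z}\Big(\frac{u^2}{v}\Big)^{-\gamma/3}G=B_\gamma^{\rm id}+\sum a\,B_\gamma ,$$

where

$$B_\gamma=\Big(\frac{u^2}{v}\Big)^{-\gamma/3}\big[k_h(z)k_j(\bar z)-k_j(z)k_h(\bar z)\big],\qquad B^{\rm id}_\gamma=\Big(\frac{u^2}{v}\Big)^{-\gamma/3}\Big[\frac1{\bar z}-\frac1z\Big].$$

The function $F$ is odd under each of $z\to1-z$, $z\to z/(z-1)$ and $z\to1/z$.

For complex $x$ with $\operatorname{Re}x\ge-\frac14$, the series in (F4) is dominated term by term by $(1-|\rho|^2)^{-1/2}$. Cauchy's estimates then give the following rule.

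**(E)** Let $\mathcal L$ be a fixed functional built from finitely many derivatives and integrals over a compact set where $0<|\rho|,|\bar\rho|\le r$. It may include a division by $z-\bar z$. For $r'>r$, the value $\mathcal L[B_\gamma]$ and its first two derivatives in $\gamma$ and $j$, at fixed $\ell$, are bounded by $C(4r')^\Delta$.

In particular, if $\partial_\gamma\mathcal L[B_\gamma]$ vanishes at $\gamma=j=0$ for all $\ell$, Taylor's formula gives

$$\big|\mathcal L[B_\gamma]-\mathcal L[B_0]\big|\le C(\gamma|j|+\gamma^2)(4r')^\Delta. \tag{2}$$

Our main tool is the operator

$$D=\partial\,z(1-z)\,\partial^2\,z(1-z)\,\partial=z^{-2}\big[z^2\partial(1-z)\partial\big]^2 .$$

The two forms agree, as one checks on powers of $z$. The operator $D$ equals its own transpose and is invariant under $z\to1-z$. Its kernel is spanned by

$$1,\qquad \log z,\qquad\log(1-z),\qquad \mathrm{Li}_2(z)+\tfrac12\log z\log(1-z).$$

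Write $\bar D$ for the same operator in $\bar z$. By (F4),

$$D\bar D\,B_0=q^2\,(z-\bar z)\,g/u^3. \tag{3}$$

**Lemma 2.** If $r<\sqrt{r_0}$, then $\langle|j|\rangle_r\le C(\gamma+\sqrt{Z_{r_0}})$.

*Proof.* Let $z_r$ be the real point with $\rho=r$. Define $\Psi_\gamma(j,\ell)$ by applying $D\,\partial_{\bar z}\bar z\,\partial_{\bar z}$ to $B_\gamma(z,\bar z)+B_\gamma(1-z,1-\bar z)$ at $z=\bar z=z_r$. Crossing says that $\Psi^{\rm id}_\gamma+\sum a\Psi_\gamma=0$.

At $\gamma=0$, the identity and the blocks with $j=0$ are a function of $z$ plus a function of $\bar z$. So $\Psi_0$ vanishes on them. At $j=1$, three of the four terms vanish, because $D$ kills $\log z$ and $\log(1-z)$, and $\partial\bar z\partial$ kills $\log\bar z$. What remains is

$$\Psi_0(1,\ell)=\frac{h^2(h-1)^2k_h(z_r)}{z_r^2(1-z_r)^2}\ge c\,(4r)^\Delta .$$

Choose $r<r'<\sqrt{r_0}$. By (E) and the mean value theorem,

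$$\Psi_\gamma\ge c\,(4r)^\Delta\,\mathbf 1_{|j-1|<1/4}-C(\gamma+|p|)(4r')^\Delta,\qquad |\Psi^{\rm id}_\gamma|\le C\gamma .$$

Sum this over the spectrum, and use $|j|\le4|p|$ when $|j-1|\ge\frac14$. This gives $\langle|j|\rangle_r\le C(\gamma+\langle|p|\rangle_{r'})$. Finally, Cauchy–Schwarz gives $\langle|p|\rangle_{r'}^2\le Z_{r_0}\langle1\rangle_{r'^2/r_0}$, and Lemma 1 applies. ∎

**Lemma 3.** For every $r$, one has $Z_r\le C(Z+\gamma^2)$ and $\langle|j|\rangle_r\le C(\gamma+\sqrt Z)$. At each point of $(0,1)^2$, the function $K=\sum a\,q^2g$ satisfies

$$\left|\frac{K(z,\bar z)}{u^3}-\frac{K(1-z,1-\bar z)}{v^3}\right|\le C(\gamma\sqrt Z+\gamma^2). \tag{4}$$

*Proof.* At $\gamma=j=0$,

$$\partial_\gamma B_\gamma=-\tfrac13\log(u^2/v)\,[k_h(z)-k_h(\bar z)].$$

Each term of this expression has a factor in the kernel of $D$ or of $\bar D$. So $D\bar D$ annihilates it. For the same reason $D\bar DB^{\rm id}_\gamma=O(\gamma^2)$.

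Apply $D\bar D$ to the crossing equation for $F$ and divide by $z-\bar z$. By (2), (3) and Lemma 2, the left side of (4) is at most $C(\gamma\sqrt{Z_r}+\gamma^2)$ whenever all the radial coordinates involved are at most $r$.

Now take $z=\bar z=z_r$. The crossed point has $\rho<\frac12$, so $K\le CZ$ there. By (F2),

$$\langle q^2\rangle_r\le K(z_r,z_r)\le C\big(Z+\gamma\sqrt{Z_r}+\gamma^2\big).$$

We have $p^2\le Cq^2$ except for scalars with $j<\frac12$, and those contribute at most $CZ$ to $Z_r$. Hence $Z_r\le C(Z+\gamma\sqrt{Z_r}+\gamma^2)$. Since $Z_r$ is finite by Lemma 1, this gives $Z_r\le C(Z+\gamma^2)$. The other statements follow. ∎

Equation (4) is an approximate crossing equation for a scalar of dimension three, with no identity term. It gives little control over scalars near $\Delta=2$, because $q^2\sim j^4$ for them. These are the operators of interest, and they require one more equation.

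### 3.3 A sum rule for the quartic coupling

From now on $\bar z=z^*$ inside integrals. Let

$$L(z)=\operatorname{Im}\mathrm{Li}_2(z)+\arg(1-z)\log|z|$$

be the Bloch–Wigner function [17]. It is positive in the upper half-plane and has the same three antisymmetries as $F$. It is a sum of products of elements of $\ker D$ and $\ker\bar D$, so $D\bar DL=0$.

Every point has an image under permutations of $\{0,1,\infty\}$ with $|z|\le\min(1,|1-z|)$. In that region $|1+\sqrt{1-z}|^2\ge1+|z|+\sqrt{3|z|}$, so $|\rho|\le2-\sqrt3$.

Take a smooth non-negative function $\eta_0$ of $|\rho|$, equal to 1 for $|\rho|\le0.3$ and to 0 for $|\rho|\ge\frac12$. Set

$$\eta(z)=\frac{\eta_0(z)}{\eta_0(z)+\eta_0(1-z)+\eta_0(1/z)},\qquad \Theta=\frac1{2i}D\bar D(\eta L).$$

Then $\eta(z)+\eta(1-z)+\eta(1/z)=1$. Since $\eta=1$ near the origin, $\Theta$ is smooth with compact support in $0<|\rho|\le\frac12$.

For the maps $\pi(z)=1-z$ and $\pi(z)=z/(z-1)$, the two forms of $D$ give $D(f\circ\pi)=-\pi'\,(Df)\circ\pi$. The pairing $\int f_1\,D\bar Df_2\,d^2z$ is therefore invariant under all permutations. Adding the three images of $\eta$ gives

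$$3\int\Theta F\,d^2z=\frac1{2i}\int F\,D\bar DL\,d^2z=0 .$$

With $\Phi_\gamma=\int\Theta B_\gamma\,d^2z$, this is the exact sum rule

$$\Phi^{\rm id}_\gamma+\sum a\,\Phi_\gamma(j,\ell)=0. \tag{5}$$

**Lemma 4.** For $\Delta>2$,

$$\Phi_0=q^2W,\qquad W(j,\ell)=\int\eta\,L\,\frac{\operatorname{Im}z}{|z|^6}\,g\;d^2z. \tag{6}$$

For scalars near $j=0$, $\Phi_0=\frac\pi4j^2+O(j^3)$. Moreover

$$\Big|\sum a\,\Phi_0\Big|\le C(\gamma\sqrt Z+\gamma^2). \tag{7}$$

*Proof.* Suppose that $T=O(|z|^{1+\delta})$ with $\delta>0$, together with its derivatives by $z\partial$ and $\bar z\bar\partial$. Cutting out a disc of radius $\epsilon$ produces boundary terms of order $\epsilon^\delta\log\epsilon$. Hence

$$\int\Theta T=\frac1{2i}\int\eta L\,D\bar DT .$$

Since $B_0=O(|z|^{\Delta-1})$, equation (3) gives (6).

Near the origin, $L=\operatorname{Im}z\,(1-\log|z|)(1+O(|z|))$, and a scalar block is $|z|^{2+2j}(1+O(|z|))$. For small $j>0$ this gives

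$$W=\pi\int_0^1R^{2j-1}(1-\log R)\,dR+O(1)=\frac{\pi}{4j^2}+O(1/j).$$

For scalars $q^2=j^4(1-j^2)^2$, so $\Phi_0=\frac\pi4j^2+O(j^3)$. This extends to $j\le0$ because $\Phi_0$ is analytic in $j$.

We next note the following consequence.

**(∗)** If $D\bar DT=0$ and $T=(c_1+c_2\log|z|)(z-\bar z)+O(|z|^{3/2})$, with the same control of derivatives, then $\int\Theta T=0$.

To see this, subtract from $T$ a combination of the scalar block $B_0$ at $j=0$ and its first $j$-derivative, so as to remove $c_1$ and $c_2$. Both are annihilated by $D\bar D$. Both integrate to zero against $\Theta$, because $\Phi_0=O(j^2)$. The remainder can be integrated by parts.

Property (∗) applies to $\partial_\gamma B_\gamma$ at $\gamma=j=0$, so (2) holds for $\Phi_\gamma$.

To estimate the identity term, apply (5) to the generalized free field. For that field

$$F-B_\gamma^{\rm id}=(uv)^{\gamma/3}(z-\bar z)+\Big(\frac u{v^2}\Big)^{\gamma/3}\Big(\frac1{1-z}-\frac1{1-\bar z}\Big).$$

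The value and the first $\gamma$-derivative of this expression at $\gamma=0$ both satisfy (∗). Hence $\Phi^{\rm id}_\gamma=O(\gamma^2)$. Equations (5) and (2), with Lemma 3, now give (7). ∎

### 3.4 Solutions without the identity

This subsection supplies the sign of the remaining terms in (7).

**Lemma 5.** Let $b$ be a positive measure on $\{j\ge0,\ \ell\text{ even}\}$ with $\int(4r)^\Delta db<\infty$ for all $r<1$. Suppose that $K=\int g\,db$ satisfies

$$K(z,\bar z)/u^3=K(1-z,1-\bar z)/v^3 .$$

If $b$ has no scalar component, then $b=0$.

*Proof.* Put $f_x=k_x/z^2$. The function $\int[f_h(z)f_j(\bar z)-f_j(z)f_h(\bar z)]\,db$ is odd about $z=\bar z=\frac12$. It is therefore annihilated at that point by

$$\partial_z^4+4\,\partial_z^3\partial_{\bar z}+24\,\partial_z^2 .$$

We show that this functional is strictly positive on every block with $\ell\ge2$.

Let $c_x=x(x-1)$ and $s_x=k_x'/k_x$ at $z=\frac12$. Dropping the index $x$, the differential equation in (F4) gives, at $z=\frac12$,

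$$f=4k,\qquad f'=4k(s-4),\qquad f''=8k(4c-3s+12),$$

$$f'''=32k\,[(c+7)s-12c-24],\qquad f''''=64k\,[4c^2+84c-8cs-35s+120].$$

The functional therefore equals $512\,k_hk_j\,\Omega$, where

$$\Omega=2(U_h-U_j)+V_h(s_j-4)-V_j(s_h-4),$$

$$U=c^2+24c-(2c+11)s,\qquad V=c(s-12)+4 .$$

Put $\sigma=2\sqrt2$. The series in (F4) has the coefficients of $(1-\rho^2)^{-1/2}$ multiplied by a non-negative, non-increasing sequence. Its logarithmic derivative is therefore at most that of $(1-\rho^2)^{-1/2}$. At $\rho=3-2\sqrt2$ this gives

$$s_x=\sigma x+e_x,\qquad 0\le e_x\le\frac{\sigma\rho^2}{1-\rho^2}<0.086 .$$

Let $n=h-j\ge3$, $S=h+j\ge3$ and $d=c_h-c_j=n(S-1)$. Then

$$\Omega=\Omega_0+e_hM_h+e_jM_j+e_he_j\,d,$$

with

$$\frac{\Omega_0}{n}=2S^3-(4+8\sigma)S^2+(98+8\sigma)S-96-26\sigma+4hj\,(S-1-\sigma),$$

$$M_h=(\sigma j-8)d+4c_j-26,\qquad M_j=(\sigma h-8)d-4c_h+26 .$$

Since $c_j\ge-\frac14$, we have $M_h\ge-8d-27$. Since $c_h\le hd/3$ and $h\ge3$, we have $M_j\ge-3.6\,d$. Therefore

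$$\Omega\ge\Omega_0-0.086\,(11.6\,d+27)\ge\Omega_0-nS .$$

In terms of $t=S-3\ge0$,

$$\frac\Omega n\ge(213-74\sigma)+t\big[(127-40\sigma)-(8\sigma-14)t+2t^2\big]+4hj\,(t+2-\sigma).$$

The first term exceeds $3.6$. The bracket is positive, because its discriminant is negative ($8.63^2<8\times13.86$). The last term is negative only for $t<0.83$. There $4hj\le t(t+6)$, so it exceeds $-1.2$. Hence $\Omega>0$, which forces $b=0$. ∎

**Lemma 6.** Let $b$ be a positive measure with the support, moments and crossing symmetry of Lemma 5, but with scalars allowed. Suppose that $b$ gives no weight to the point $(j,\ell)=(0,0)$ and that $\int_{\ell=0,\,j<1}j^{-2}db<\infty$. Then $I=\int W\,db\ge0$, with equality only if $b=0$.

*Proof.* The hypotheses and (F2) make the double integral defining $I$ absolutely convergent. By crossing, the density $L\operatorname{Im}z\,|z|^{-6}K\,d^2z$ is invariant under permutations of $\{0,1,\infty\}$. Hence

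$$3I=\int_{\mathbb C}L\,\frac{\operatorname{Im}z}{|z|^6}\,K\,d^2z,$$

again with absolute convergence.

*Passage to flat space.* Set $\mathcal K=K/(|x_{12}|^6|x_{34}|^6)$, which is symmetric in the four points. Define

$$J=\int\mathcal K\,\delta(\log R)\,d^{12}x .$$

The integral runs over configurations modulo translations, and $R$ is any almost everywhere positive function homogeneous of degree one. The form $\mathcal K\,d^{12}x$ is scale invariant, so $J$ does not depend on $R$.

Put $x_4=0$ and $x_i=y_i/y_i^2$. Then

$$\mathcal K\,d^{12}x=K\,|y_{12}|^{-6}\prod_{i=1}^3\frac{d^4y_i}{y_i^2},\qquad u=\frac{y_{12}^2}{y_{13}^2},\quad v=\frac{y_{23}^2}{y_{13}^2}.$$

Choose $R=1/|y_{13}|$. The common translation of the $y_i$ gives the one-loop integral [18]

$$\int\frac{d^4y}{\prod_i(y_i-y)^2}=\frac{2\pi^2L(z)}{y_{13}^2\operatorname{Im}z}.$$

The direction of $y_{13}$ gives $2\pi^2$. The remaining measure is $4\pi(\operatorname{Im}z)^2d^2z$ on the upper half-plane. Thus

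$$J=8\pi^5\int_{\mathbb C}L\,\frac{\operatorname{Im}z}{|z|^6}\,K\,d^2z=24\pi^5I. \tag{8}$$

The first equality also holds with $|K|$ in place of $K$, so $J$ converges absolutely.

*Time ordering.* Now choose $R$ to be the gap between the second and third Euclidean times. By permutation symmetry $J=24\,\mathcal N[K]$, where

$$\mathcal N[K]=\int d^3\mathbf x\int_{\xi^0<0}d^4\xi\int_{\zeta^0>0}d^4\zeta\;\mathcal K(x_2+\xi,\,x_2,\,x_3,\,x_3+\zeta),$$

with $x_2=(-\frac12,\mathbf 0)$ and $x_3=(\frac12,\mathbf x)$.

This quantity is non-negative for any positive superposition of blocks for which it converges absolutely. To see this, integrate the pair $(x_2+\xi,x_2)$ over $\mathbf x_2$ in a large ball and over $\xi$ in a compact subset of $\{\xi^0<0\}$. By (F3), the pairing of this source with its mirror image is non-negative. Divide by the volume of the ball and remove both cutoffs. Dominated convergence gives $\mathcal N\ge0$. Hence $I\ge0$.

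*The case of equality.* Suppose $b\ne0$. By Lemma 5, $b$ gives positive weight to a compact interval of scalars with $j>0$. Let $K_1$ be the contribution of this interval.

The first integral in (8) converges absolutely for $K_1$. Indeed $j>0$ controls the origin, and $k_x$ grows only logarithmically at $1$ and $\infty$. So $\mathcal N[K_1]$ and $\mathcal N[K-K_1]$ both converge absolutely. The first is strictly positive by the pointwise positivity in (F3). The second is non-negative by the previous paragraph. Hence $I>0$. ∎

### 3.5 Proof of Theorem 1

Suppose that for every integer $m\ge8$ there is a solution with $\gamma\le1/25$, $j\ge-1/m$ and $Z>m\gamma^2$. Let $\mu_m$ be the measure that gives weight $a\,p^2/Z$ to each operator of that solution.

By definition $\int2^\Delta d\mu_m=1$. By Lemma 3, $\int(4r)^\Delta d\mu_m\le C$ for every $r<1$. A subsequence therefore converges to a measure $\mu$. The convergence holds against every continuous function bounded by $C(4r)^\Delta$ for some $r<1$. In particular $\mu\neq0$, and $\mu$ is supported on $j\ge0$.

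Divide (4) and (7) by $Z$. Their right sides tend to zero. Put $b=h^2(h-1)^2\mu$.

The limit of (4) says that $b$ solves the crossing equation of Lemma 5. This holds on $(0,1)^2$, and hence everywhere by analyticity. For scalars $h^2(h-1)^2=j^2(1+j)^2$, so $b$ also meets the additional hypotheses of Lemma 6.

By Lemma 4, the function $\Phi_0/p^2$ is continuous. It equals $\pi/4$ at $(j,\ell)=(0,0)$, and $h^2(h-1)^2W$ elsewhere on the support of $\mu$. By (F2) and (E) it has admissible growth. The limit of (7) is therefore

$$\frac\pi4\,\mu(\{(0,0)\})+\int W\,db=0 .$$

Both terms are non-negative by Lemma 6, so both vanish, and then $b=0$. Since $h(h-1)>0$ away from $(0,0)$, we get $\mu=0$. This is a contradiction.

Hence there is an $m$ such that $Z\le m\gamma^2$ whenever $j\ge-1/m$. Take $\epsilon_0=2/m$. Lemma 3 now gives both inequalities of the theorem.

It remains to compare $G$ with the free correlator. Replace $j$ by 0 in every block, and put

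$$\omega=\operatorname{Im}\Big[\sum a\,k_{\ell+1}(z)-z-\frac z{1-z}\Big].$$

By (E) and $\langle|j|\rangle_r\le C\gamma$, we have $F-F_{\rm free}=2i\omega+O(\gamma)$ on compact subsets of $0<|\rho|<1$. The function $\omega$ is harmonic and vanishes at $\rho=0$.

Let $M$ be the maximum of $|\omega|$ on $|\rho|\le\frac12$, which is attained on the boundary. The modulus $|F-F_{\rm free}|$ is permutation invariant, and each boundary point has an image with $|\rho|\le2-\sqrt3$. The Schwarz lemma for harmonic functions gives

$$M\le\frac4\pi\arctan(4-2\sqrt3)\,M+C\gamma\le0.63\,M+C\gamma .$$

So $M\le C\gamma$. Permutation symmetry extends the estimate to every compact subset of the upper half-plane. ∎

### 3.6 Proof of Theorem 2

Write the field as $N$ orthonormal real components $\phi_a$, with $N=1$ in case (a) and $N=4$ in case (b). If a singlet scalar with $\Delta<2$ appears, there is nothing to prove. Otherwise all non-identity scalars in $\phi_a\times\phi_b$ have $\Delta\ge2-\epsilon_0$, and Theorem 1 applies to each component.

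Let $G_S$ be the function of cross-ratios associated with $N^{-2}\sum_{a,b}\langle\phi_a\phi_a\phi_b\phi_b\rangle$. Only singlets contribute to it. In terms of the OPE coefficients $\lambda_{aa\mathcal O}$, their weights are

$$a_S=\Big(\frac1N\sum_a\lambda_{aa\mathcal O}\Big)^2\le\frac1N\sum_a\lambda_{aa\mathcal O}^2 .$$

Lemma 1 and both inequalities of Theorem 1 thus hold for $a_S$. It suffices to show that the total weight of singlet scalars with $|j|<\frac12$ stays away from zero. We show that it tends to $2/N$ as $\gamma\to0$.

Take any sequence of theories with $\gamma\to0$. Along a subsequence, the weights converge to a measure supported on $j=0$. Then

$$G_S\to1+\frac{|z|^2}{\operatorname{Im}z}\operatorname{Im}f(z),\qquad f=\sum_\ell a_\ell\,k_{\ell+1}.$$

The function $f$ is holomorphic off $[1,\infty)$, real on $(-\infty,1)$, and odd under $z\to z/(z-1)$. The limiting scalar weight is $a_0=f'(0)$.

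Crossing gives $G_S(z)=(u/v)^{1+\gamma}\,\tilde G(1-z)$, where $\tilde G$ is associated with $N^{-2}\sum_{a,b}\langle\phi_b\phi_a\phi_a\phi_b\rangle$. By (F2), $\tilde G-1/N$ is a positive radial series with exponents at least $7/4$. At real points it is bounded through $G_S$, uniformly along the sequence. Hence $\tilde G$ is locally bounded on the cut plane, and $\tilde G(1-z)-1/N=O(|1-z|^{7/4})$, both uniformly.

In the limit, consider the harmonic function

$$\omega_S=\operatorname{Im}\Big[f-\frac1N\Big(z+\frac z{1-z}\Big)\Big]=\operatorname{Im}z\,\Big[\frac{\tilde G(1-z)-1/N}{v}-\frac1u-\frac1N\Big]$$

on the upper half-plane. The first expression shows that it tends to zero on $(-\infty,1)$. The second shows that it tends to zero on $[1,\infty)$, including at $z=1$. Oddness under $z\to z/(z-1)$ then shows that it tends to zero at infinity. By the maximum principle $\omega_S=0$, so $a_0=2/N$.

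For $\gamma\le\gamma_0$, the singlet scalars with $|j|<\frac12$ therefore have total weight at least $1/N$. On these operators $p^2\ge j^2/4$. By Theorem 1, at least one of them has $|\Delta-2|=2|j|\le C\sqrt N\,\gamma$. ∎

## 4 Does a nearly elementary Higgs call for fine-tuning?

### 4.1 The quadratic law at strong coupling

We now use the standard description of [2,3]. The Higgs sector is conformal between a scale $\Lambda_{\rm IR}$, near the TeV, and $\Lambda$. Gauge and Yukawa couplings are treated as perturbations of it. This subsection applies Theorem 2 within that leading-order description, and is not an additional theorem.

Keeping the two scales apart requires a cancellation of one part in

$$\mathcal T\sim(\Lambda/\Lambda_{\rm IR})^{4-\Delta_S}.$$

The top Yukawa coupling grows as $(\Lambda/\Lambda_{\rm IR})^\gamma$. It stays perturbative only if

$$(\Lambda/\Lambda_{\rm IR})^\gamma\le Y\sim4\pi .$$

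A large hierarchy thus forces $\gamma$ to be small.

With a bound $\Delta_S\le2+c\sqrt\gamma$, strong dynamics could still reduce the tuning below its quadratic value by the factor

$$\exp\Big[c\sqrt{\log Y\,\log(\Lambda/\Lambda_{\rm IR})}\Big].$$

This factor grows without limit as $\Lambda$ increases. Theorem 2(b) gives instead, as soon as $\log(\Lambda/\Lambda_{\rm IR})\ge\gamma_0^{-1}\log Y$,

$$\mathcal T\gtrsim Y^{-C}\,\frac{\Lambda^2}{\Lambda_{\rm IR}^2}. \tag{9}$$

The prefactor no longer depends on $\Lambda$. The quadratic law (1) therefore survives arbitrary conformal self-interactions of such a Higgs, up to a bounded change of $\kappa$.

### 4.2 Escape routes and limitations

The result leaves the following possibilities open.

- **The hierarchy may be modest.** Then $\gamma$ need not be small. Our constants come from a compactness argument and are not explicit. At values such as $\gamma=0.3$, the numerical bounds of [6] remain the ones to use.
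- **There may be a low-dimension triplet.** Theorem 2(b) does not cover a triplet scalar of dimension below $2-\epsilon_0$ that couples to two Higgs fields. The integral in Lemma 6 diverges in that case, and we have not removed this hypothesis. Theorem 2(a) needs no such hypothesis.
- **The mass operator may be protected.** Supersymmetry or a Goldstone symmetry can keep its coefficient small, whatever its dimension.
- **The top mass may have another origin.** In partial compositeness, the Yukawa argument of Section 4.1 does not apply.

## 5 Conclusions

The three questions of the Introduction have the following answers.

First, the anomalous dimension of $\phi^2$ is at most linear in that of $\phi$. This replaces the square-root law of [3,4] by the optimal power. The same holds for $H^\dagger H$ in the absence of low-dimension triplets.

Second, under the hypothesis of Theorem 1, the connected four-point function of a nearly free scalar is $O(\gamma)$. Four-dimensional conformal invariance does not allow a quartic coupling of order $\sqrt\gamma$. This is a counterpart, derived from crossing and unitarity alone, of the triviality of $\phi^4$ theory known for lattice models [20].

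Third, within the framework of Section 4.1, the tuning remains quadratic in $\Lambda$. The conclusion drawn in [1] from a one-loop formula thus extends to strongly coupled conformal Higgs sectors. The best value of the slope $C$, which is at least 2, remains to be determined.
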